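# The Optimal Space of a Filter for Known Input and Query Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

A filter answers membership queries on a set $S$ with no false negatives and few false positives. Suppose that $S$ consists of $n$ draws from a known distribution, and that the false positive rate must be at most $\varepsilon$ under a known query distribution. Bercea, Houen and Pagh determined the expected space of such a filter up to a factor $1+o(1)$ and an additive $O(n)$ bits, under a hypothesis relating the two distributions.

We determine it up to an additive $O(\log n+\log\log(1/\varepsilon))$ bits, for all pairs of distributions and all $\varepsilon$. The lower bound allows free randomness. The upper bound is attained by a deterministic filter that is correct on every input set. We also give a static filter with constant worst-case query time whose space is optimal up to a factor $1+o(1)$ and $O(1)$ words.

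## 1 Introduction

The space needed to store a random set exactly is its entropy. This paper identifies the corresponding quantity for a filter [3], which may also accept some keys outside the set.

**The model.** We use the setting of Bercea, Houen and Pagh [2]. Two distributions $\mathcal P=(p_x)$ and $\mathcal Q=(q_x)$ are given on a countable universe $\mathcal U$. The input set $S$ consists of the distinct keys among $n\ge2$ independent draws from $\mathcal P$, and $\mathcal P_n$ denotes its distribution.

An algorithm $A$ turns $S$ into a bit string $A(S)$, from which queries are answered. It may depend on $\mathcal P,\mathcal Q,n,\varepsilon$, and construction and queries may share random bits. Neither is counted as space. For each value of the random bits, the possible strings must be prefix-free, as in the encoding argument of [2]. A string of length $\ell$ can always be made self-delimiting with $O(\log(\ell+2))$ extra bits.

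**Definition 1** ([2]). Let $0<\varepsilon<1$, and let $Y$ be the set of keys on which $A(S)$ answers YES. Then $A(S)$ is a *$(\mathcal Q,\varepsilon)$-filter for $S$* if $S\subseteq Y$ with probability one and $\mathbb E_A\big[\sum_{x\in Y\setminus S}q_x\big]\le\varepsilon$.

Let $\mathsf{OPT}$ be the infimum of $\mathbb E_{\mathcal P_n,A}|A(S)|$ over algorithms that produce a $(\mathcal Q,\varepsilon)$-filter for every possible input set.

**The known bounds.** In [2], each key is assigned a number $k_x$ of hash bits, and $\mathsf{LB}=n\sum_xp_xk_x$. It is shown that $\mathsf{OPT}\ge\mathsf{LB}-6n-1$. If $n\sum_xp_xq_x\le\varepsilon$, then a constant-time filter with $(1+o(1))\mathsf{LB}+O(n)$ bits is correct for most input sets.

These bounds leave the leading term open whenever the filter uses $O(1)$ bits per key. The gap cannot be closed with $\mathsf{LB}$, which can be wrong by $\Theta(n)$ in either direction (Sec. 5).

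### 1.1 Our Contributions

Write $\ln^+z=\max\{\ln z,0\}$. For an input set $S$, define

$$
\Phi(S)=\frac1{\ln 2}\,\max_{\lambda\ge0}\Bigg\{\sum_{x\in S}\ln^+\frac{1-e^{-\lambda q_x}}{1-e^{-np_x}}+\sum_{x\notin S}\min\{np_x,\lambda q_x\}-\lambda\varepsilon\Bigg\}.
$$

For example, if $\mathcal P=\mathcal Q$ is uniform on a very large universe and $|S|=n$, then the maximum is near $\lambda=n/\varepsilon$ and $\Phi(S)\approx n\log(1/\varepsilon)$.

**The optimal space.** Our main result is that $\Phi(S)$ is the right code length for a filter on $S$.

**Theorem 2** (Optimal space - simplified). *For all $\mathcal P,\mathcal Q,n,\varepsilon$,*

$$
\mathbb E\,\Phi(S)-\tfrac32\log n-4\ \le\ \mathsf{OPT}\ \le\ \mathbb E\,\Phi(S)+O\big(\log n+\log\log(4/\varepsilon)\big).
$$

*The upper bound is attained by a deterministic filter.*

The characterization also holds set by set. One randomized algorithm stays within a logarithmic term of $\Phi(S)$ on every $S$, and no algorithm does noticeably better except on an unlikely family of sets.

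**A closed form.** Let $H$ be the binary entropy function, and put

$$
\pi_x=1-e^{-np_x},\qquad y_x=\min\Big\{1,\frac{\pi_x}{1-e^{-\lambda q_x}}\Big\},\qquad R=\sum_x\big(H(\pi_x)-y_xH(\pi_x/y_x)\big).
$$

Here $\lambda\ge0$ is the least value with $\sum_xq_x(y_x-\pi_x)\le\varepsilon$, and $y_x=1$ if $\lambda q_x=0$.

**Theorem 3** (Closed form - simplified). *$\mathsf{OPT}=R\pm O(\sqrt n+\log\log(4/\varepsilon))$, and the term $\sqrt n$ cannot be improved.*

**The constant-time filter.** Fast queries cost almost no extra space, even when $\mathsf{OPT}$ is much smaller than $n$.

**Theorem 4** (Constant-time filter - simplified). *Suppose that $n$ and the keys fit in $w$-bit words, and that fully random hash functions are available. There is a static $(\mathcal Q,\varepsilon)$-filter for every input set with constant worst-case query time and expected size $\big(1+O(\tfrac{\log w}{w})\big)\mathsf{OPT}+O(w)$.*

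The upper bounds above are for static filters, and their constructions use exhaustive search. With constant-time insertions we obtain only $(1+o(1))\mathsf{OPT}+O(n)$ bits (Theorem 18). That result removes the hypothesis of [2] but uses a stronger oracle. We leave the exact space with insertions open.

### 1.2 Related Work

**Uniform distributions.** The bound $n\log(1/\varepsilon)$ is due to Carter et al. [5]. Hurley and Waldvogel [12] applied rate–distortion theory to filters, and Li et al. [17] gave the optimal space for finite universes up to $o(n)$ bits. Guo and Li [9] proved a rate–distortion theorem for general error measures, with a converse that loses $O(\log n)$ bits and asymptotic achievability. These bounds concern uniformly random sets.

Two separations from the classical worst-case setting explain the form of our efficient bounds. For constant $\varepsilon$, insertions cost $\Omega(n)$ extra bits [18]. For $\log(1/\varepsilon)=\Theta(w)$ and a large enough universe, so do constant-time queries [11].

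**Weighted and learned filters.** Bruck, Gao and Jiang [4] and Vaidya et al. [21] optimize the parameters of particular designs. Hermann et al. [10] use weighted filters for exact retrieval. To our knowledge, [2] has the best previous bounds for arbitrary filters under general $\mathcal P$ and $\mathcal Q$.

**Lossy compression.** The quantity $R$ is the rate–distortion function of independent bits with a one-sided distortion. For fixed $\lambda$, the expression defining $\Phi$ has the form of the tilted information used in pointwise converses [13, 14]. Maximizing over $\lambda$ separately for each set is what accounts for the per-set guarantee in Definition 1.

Our randomized filters use the Poisson functional representation of Li and El Gamal [16]. Coding in short blocks to obtain local access is standard (see, e.g., [19]), and our rule for ending blocks is in the spirit of Tunstall coding [20].

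### 1.3 Paper Organization

Sec. 2 fixes notation. Sec. 3 proves the lower bound and Sec. 4 the matching upper bound, which together give Theorem 2. Sec. 5 derives the closed form. Sec. 6 treats constant-time operations.

## 2 Preliminaries

Keys with $p_x=0$ can always be answered NO. We discard them, so that $p_x>0$ and $\sum_xq_x\le1$. We write $\log$ for $\log_2$, $\mathcal Q(Z)$ for $\sum_{x\in Z}q_x$, and $D(\cdot\|\cdot)$ for relative entropy in nats. The Elias code [6] is prefix-free and writes an integer $K\ge1$ in at most $\log K+2\log(1+\log K)+1$ bits.

We use the parameter $t=\lambda\varepsilon$. Suppressing the dependence on $t$, let

$$
a_x=np_x,\qquad b_x=tq_x/\varepsilon,\qquad c_x=\max\{a_x,b_x\},\qquad \rho_x=1-e^{-c_x},
$$

$$
y_x=\frac{\pi_x}{\rho_x},\qquad f_x=\frac{e^{a_x}-1}{e^{c_x}-1}.
$$

For an input set $S$, define

$$
F_t=\sum_{x\in S}\ln\frac1{y_x}+\sum_{x\notin S}\min\{a_x,b_x\},\qquad G_t=F_t-t,\qquad \mu_t=\sum_{x\notin S}b_xf_x .
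$$

Then $\Phi(S)\ln2=\max_{t\ge0}G_t\ge G_0=0$.

Two random subsets of $\mathcal U$ will be used throughout.

- Under $\nu_t$, each key $x$ is included independently with probability $y_x$. This distribution does not depend on $S$.
- Under $W_t$, all keys of $S$ are included, and each $x\notin S$ is included independently with probability $f_x$.

**Lemma 5.** *The following hold.*

1. *We have $b_xf_x\le a_x$, and hence $\mu_t\le n$. For $t>0$, $\mathbb E_{W_t}\mathcal Q(Y\setminus S)=\varepsilon\mu_t/t$.*
2. *The density of $W_t$ with respect to $\nu_t$ is $[S\subseteq Y]\exp\big(F_t-\sum_{x\in Y\setminus S}b_x\big)$. Hence $D(W_t\|\nu_t)=F_t-\mu_t$.*
3. *We have $F_t=\int_0^tN_s\,ds/s$, where, with $b_x$ evaluated at $s$,*
$$N_s=\sum_{x\in S,\ b_x>a_x}\frac{b_x}{e^{b_x}-1}+\sum_{x\notin S,\ b_x\le a_x}b_x .$$
*The maximum of $G_t$ is attained in $[0,2n]$, and some $t\in\{1,\dots,2n\}$ has $G_t\ge\Phi(S)\ln2-1$.*
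4. *$\mathbb E\,\Phi(S)=O(n\log(2/\varepsilon))$.*

*Proof.* Item 1 holds because $z/(e^z-1)$ is decreasing.

For item 2, a key of $S$ contributes the likelihood ratio $1/y_x$. Let $x\notin S$. If $b_x\le a_x$, then $f_x=y_x=1$. Otherwise $f_x/y_x=e^{a_x-b_x}$ and $(1-f_x)/(1-y_x)=e^{a_x}$. In both cases the ratio is $\exp(\min\{a_x,b_x\}-b_x[x\in Y])$. The product converges boundedly, since $\sum a_x$ and $\sum b_x$ are finite.

For item 3, differentiate each term of $F_t$. Since $0\le N_s\le|S|+n\le2n$, the function $G_t$ is nonincreasing for $t\ge2n$. Since $F_t$ is nondecreasing, rounding a maximizer up to a positive integer loses at most $1$.

For item 4, let $t\le2n$. Then $1/y_x\le\max\{1,b_x/a_x\}\le1+2q_x/(\varepsilon p_x)$. By Jensen's inequality, $\mathbb E\,\Phi\ln2\le n+n\ln(1+2/\varepsilon)$. ∎

Finally, let $\mathrm{Po}(S)=\prod_{x\in S}\pi_x\prod_{x\notin S}e^{-a_x}$. This is the distribution of the input set when the number of draws is Poisson with mean $n$. That number equals $n$ with probability at least $1/(e\sqrt n)$, so

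$$
\mathcal P_n(S)\le e\sqrt n\,\mathrm{Po}(S).\tag{1}
$$

## 3 The Lower Bound

We prove a stronger statement than the one in Theorem 2. The algorithm may be incorrect outside an arbitrary family of sets.

**Theorem 6.** *If $A(S)$ is a $(\mathcal Q,\varepsilon)$-filter for every $S$ in a family $\mathcal T$, then*

$$
\sum_{S\in\mathcal T}\mathcal P_n(S)\,2^{\,\Phi(S)-\mathbb E_A|A(S)|}\le16\,n^{3/2}.
$$

When $\mathcal T$ contains all input sets, Jensen's inequality gives the lower bound in Theorem 2. For any $\mathcal T$, Markov's inequality shows that the sets $S\in\mathcal T$ with $\mathbb E_A|A(S)|<\Phi(S)-\frac32\log n-4-s$ have total probability at most $2^{-s}$.

*Proof.* Fix $t$ and a set $Y\subseteq\mathcal U$. We first show that

$$
\sum_{\text{finite }S\subseteq Y}\mathrm{Po}(S)\exp\Big(F_t(S)-\frac t\varepsilon\mathcal Q(Y\setminus S)\Big)\le1.\tag{2}
$$

Each summand is a product over keys.

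- A key of $S$ contributes $\pi_x/y_x=\rho_x$.
- A key of $Y\setminus S$ contributes $e^{-a_x+\min\{a_x,b_x\}-b_x}=1-\rho_x$.
- A key outside $Y$ contributes $e^{-a_x+\min\{a_x,b_x\}}\le1$.

So the summand is at most the probability of obtaining $S$ when each $x\in Y$ is selected independently with probability $\rho_x$. This proves (2).

Now fix the random bits of $A$, and let $Y_S$ be the YES set of $A(S)$. Almost surely $S\subseteq Y_S$ for all $S\in\mathcal T$. Group the sets by the string $A(S)$, which determines $Y_S$. Applying (2) within each group and Kraft's inequality across groups gives

$$
\sum_{S\in\mathcal T}\mathrm{Po}(S)\,2^{-|A(S)|}\exp\Big(F_t(S)-\frac t\varepsilon\mathcal Q(Y_S\setminus S)\Big)\le1 .
$$

Take expectations over the random bits and apply Jensen's inequality to each term. Since $\mathbb E_A\mathcal Q(Y_S\setminus S)\le\varepsilon$,

$$
\sum_{S\in\mathcal T}\mathrm{Po}(S)\,2^{-\mathbb E_A|A(S)|}\,e^{G_t(S)}\le1 .
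$$

Sum over $t=1,\dots,2n$, and use Lemma 5(3) and (1). The sum in the theorem is then at most $2n\cdot e\cdot e\sqrt n\le16n^{3/2}$. ∎

## 4 Space-Optimal Filter

In this section we match Theorem 6, first with shared randomness and then without any randomness.

**Theorem 7.** *There is an algorithm that, for every input set $S$, produces a $(\mathcal Q,\varepsilon)$-filter with*

$$\mathbb E_A|A(S)|\le\Phi(S)+\log n+2\log(\Phi(S)+2)+O(1).$$

### 4.1 Construction

The filter names a sample of $W_t$ by its position in a shared list of samples of $\nu_t$. The first lemma chooses $t$.

**Lemma 8.** *For every $S$ there is a random $T\in\{1,\dots,n\}$ with $\mathbb E[\mu_T/T]\le1$ and $\mathbb E[F_T-\mu_T]\le\Phi(S)\ln2+1$.*

*Proof.* Let $t$ be the least positive integer with $\mu_t\le t$. By Lemma 5(1), $t\le n$. Since $F_T-\mu_T=G_T+(T-\mu_T)$, the second claim follows if $\mathbb E[T-\mu_T]\le1$.

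If $t=1$, take $T=1$. Otherwise $\mu_{t-1}/(t-1)>1\ge\mu_t/t$, so we can choose $T\in\{t-1,t\}$ with $\mathbb E[\mu_T/T]=1$. Then

$$\mathbb E[T-\mu_T]=\mathbb E\big[(T-t+1)(1-\mu_T/T)\big]\le1.\qquad∎$$

The second lemma chooses the position. It is the Poisson functional representation [16], with the bound of [15]. We include the short proof.

**Lemma 9.** *Let $W$ have a bounded density $r$ with respect to $\nu$. Let $Y_1,Y_2,\dots$ be independent samples of $\nu$, and let $\Gamma_1<\Gamma_2<\cdots$ be an independent unit-rate Poisson process. Let $K$ minimize $\Gamma_i/r(Y_i)$. Then*

$$Y_K\sim W,\qquad \mathbb E[K\mid Y_K]\le1+r(Y_K),\qquad \mathbb E\ln K\le D(W\|\nu)+\ln2 .$$

*Proof.* The points $(\Gamma_i,Y_i)$ form a Poisson process of intensity $ds\otimes\nu$. Hence the points $(\Gamma_i/r(Y_i),Y_i)$ with $r(Y_i)>0$ form one of intensity $ds\otimes W$. Its first point $(\Theta,Y_K)$ has independent coordinates, with $\mathbb E\Theta=1$ and $Y_K\sim W$.

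Given this point, the other original points form a Poisson process of intensity at most $ds\otimes\nu$. Exactly $K-1$ of them arrive before time $\Theta r(Y_K)$, which gives the second claim. By Jensen's inequality,

$$\mathbb E\ln K\le\mathbb E_W\ln r+\mathbb E_W\ln(1+1/r)\le D(W\|\nu)+\ln2.\qquad∎$$

**Operations.** Let $h$ be a fully random hash function with values in $[0,1)$. Draw $t=T$ from Lemma 8. Apply Lemma 9 to $W_t$ and $\nu_t$, with the candidates $Y_i=\{x:h(i,x)<y_x\}$. Store $t$ in $\lceil\log n\rceil$ bits and $K$ in the Elias code. A query $x$ returns YES if $h(K,x)<y_x$.

### 4.2 Analysis

*Proof of Theorem 7.* Given $T$, the YES set has distribution $W_T$. It therefore contains $S$, and the false positive rate is $\varepsilon\,\mathbb E[\mu_T/T]\le\varepsilon$. Lemmas 5(2), 8 and 9 give $\mathbb E\log K\le\Phi(S)+3$. The size bound follows from the concavity of the bound on the Elias code length. ∎

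We now remove the randomness. This requires a single candidate that meets the false positive bound, so we need a local estimate for $\mathcal Q(Y\setminus S)$.

**Lemma 10.** *Let $\alpha=\max\{2,\ln n,\sup_{x\notin S}a_x\}$. There is a positive integer $t\le n+101\alpha$ such that*

$$\Pr_{Y\sim\nu_t}\big[S\subseteq Y\text{ and }\mathcal Q(Y\setminus S)\le\varepsilon\big]\ge2^{-\Phi(S)-O(\alpha)}.$$

*Proof.* Call a key $x\notin S$ *large* if $b_x>4\alpha$. For every $t$,

$$
\sum_{x\text{ large}}b_xf_x\le ne^{\alpha}\frac{4\alpha}{e^{4\alpha}-1}\le1.\tag{3}
$$

In particular, a sample of $W_t$ contains no large key with probability at least $7/8$.

Let $t$ be the least integer with $t\ge\mu_t+100\alpha$. Then $200\le t\le n+101\alpha$ and $\mu_{t-1}>t-1-100\alpha$. As a function of $b_x$, the quantity $\ln(b_xf_x)$ is continuous and has derivative at least $-1$. Passing from $t-1$ to $t$ increases $b_x$ by $b_x/(t-1)$. So every term of $\mu_{t-1}$ that is not large keeps at least a fraction $1-4\alpha/(t-1)$ of its value. With (3), this gives

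$$\mu_t\ge(t-2-100\alpha)\Big(1-\frac{4\alpha}{t-1}\Big)\ge t-105\alpha .$$

Let $Y\sim W_t$, and let $X$ be the sum of $b_x$ over the keys of $Y\setminus S$ that are not large. Its terms are independent and lie in $[0,4\alpha]$. Its mean lies in $[\mu_t-1,\mu_t]$, and its variance $\sigma^2$ is at most $4\alpha n$. We claim that

$$\Pr[\,|X-\mathbb EX|\le100\alpha\,]\ge\frac3{4\sqrt n}.$$

If $\sigma\le50\alpha$, this follows from Chebyshev's inequality. Otherwise we use the Berry–Esseen theorem [22]. It bounds the distance between the distribution functions of $(X-\mathbb EX)/\sigma$ and a standard normal by the sum of the third absolute central moments divided by $\sigma^3$, which is at most $4\alpha/\sigma$. (Countable sums follow by taking limits.) The normal density exceeds $0.05$ on $[-2,2]$, and $100\alpha/\sigma<2$. So the probability is at least $(10-8)\alpha/\sigma\ge1/\sqrt n$.

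The large keys are independent of $X$. Thus the event

$$S\subseteq Y,\qquad t-206\alpha\le\sum_{x\in Y\setminus S}b_x\le t$$

has $W_t$-probability at least $1/(2\sqrt n)$. On this event $\mathcal Q(Y\setminus S)\le\varepsilon$, and the density in Lemma 5(2) is at most $e^{G_t+206\alpha}$. Its $\nu_t$-probability is therefore at least $e^{-G_t-206\alpha}/(2\sqrt n)$. ∎

**Theorem 11.** *There is a deterministic algorithm whose YES set satisfies $S\subseteq Y$ and $\mathcal Q(Y\setminus S)\le\varepsilon$ for every input set $S$, and whose expected size is $\mathbb E\,\Phi(S)+O(\log n+\log\log(4/\varepsilon))$.*

*Proof.* Draw independent sets $Y_{t,i}\sim\nu_t$ for all positive integers $t,i$. Given $S$, take $t$ from Lemma 10 and the first $i$ for which $Y_{t,i}$ has the two required properties. Store $t$ and $i$ in the Elias code.

Over the choice of the sets, $\mathbb E\log i\le\Phi(S)+O(\alpha)$. Also $\log t=O(\alpha)$. Over the choice of $S$ we have $\mathbb E\alpha=O(\log n)$, because

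$$\mathbb E\sup_{x\notin S}a_x\le\ln n+\sum_{a_x>\ln n}a_xe^{-a_x}\le\ln n+1 .$$

By concavity and Lemma 5(4), the expected size over both choices is as claimed. There are countably many input sets, so almost surely $i$ exists for all of them. Fix such an outcome of the sets $Y_{t,i}$ whose expected size is at most the average. ∎

This completes the proof of Theorem 2.

### 4.3 Remarks

The filter of Theorem 7 is correct on every set, so an inaccurate model of the input affects only its size. The penalty is at most the usual one from lossless compression.

**Proposition 12.** *Let $\hat\Phi$ be defined from a distribution $\hat{\mathcal P}$ with the same support as $\mathcal P$. Then*

$$\mathbb E_{\mathcal P_n}\hat\Phi(S)\le\mathbb E_{\mathcal P_n}\Phi(S)+nD(\mathcal P\|\hat{\mathcal P})\log e+O(\log n).$$

*Proof.* Hats denote quantities defined from $\hat{\mathcal P}$. Let $\Pi_t(S)=\prod_{x\in S}\rho_x\prod_{x\notin S}(1-\rho_x)$. The computation for (2) gives

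$$\hat G_t-G_t=\ln(\mathrm{Po}/\widehat{\mathrm{Po}})+\ln(\hat\Pi_t/\Pi_t).$$

Under $\mathcal P_n$, the first term has mean at most $D(\mathcal P_n\|\hat{\mathcal P}_n)+\ln(e\sqrt n)$, by Jensen's inequality and (1). By data processing, $D(\mathcal P_n\|\hat{\mathcal P}_n)\le nD(\mathcal P\|\hat{\mathcal P})$.

Under $\mathrm{Po}$, the ratio $\hat\Pi_t/\Pi_t$ is a product of independent factors with means

$$\pi_x\frac{\hat\rho_x}{\rho_x}+(1-\pi_x)\frac{1-\hat\rho_x}{1-\rho_x}.$$

This equals $1$ if $b_x\le a_x$. Otherwise $\hat\rho_x\ge\rho_x\ge\pi_x$, and it is at most $1$. By (1), the maximum of $\ln(\hat\Pi_t/\Pi_t)$ over $t\in\{1,\dots,2n\}$ therefore has mean at most $\ln(2en^{3/2})$ under $\mathcal P_n$. Lemma 5(3) finishes the proof. ∎

## 5 The Closed Form

Together with Theorem 2, the following statement gives Theorem 3.

**Theorem 13.** *We have $R-O(1)\le\mathbb E\,\Phi(S)\le R+O(\sqrt n)$. There are instances with $R=0$ and $\mathbb E\,\Phi(S)=\Omega(\sqrt n)$.*

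*Proof.* Let $\bar F_t$ and $\bar\mu_t$ be the means of $F_t$ and $\mu_t$ under $\mathrm{Po}$. Direct substitution shows that $\bar\mu_t$ is also the mean of $N_t$ under $\mathrm{Po}$, and that $\pi_x+(1-\pi_x)f_x=y_x$. Hence

$$\bar F_t'=\bar\mu_t/t=\sum_xq_x(y_x-\pi_x)/\varepsilon ,$$

which is continuous and nonincreasing in $t$.

Let $t^*=\lambda\varepsilon$, with $\lambda$ as in the definition of $R$. Then $t^*\le n$. Moreover, $\bar\mu_s\ge s$ for $s\le t^*$ and $\bar\mu_s\le s$ for $s\ge t^*$. So $t^*$ maximizes $\bar F_t-t$, and the maximum is $\bar F_{t^*}-\bar\mu_{t^*}$.

By Lemma 5(2), key $x$ contributes to this difference the mutual information between $[x\in S]$ and $[x\in Y]$. In bits, that is $H(\pi_x)-y_xH(\pi_x/y_x)$. Therefore

$$R\ln2=\max_t(\bar F_t-t)=\bar F_{t^*}-t^*.\tag{4}$$

*Passing to $\mathcal P_n$.* The inclusion probabilities of $x$ under $\mathcal P_n$ and $\mathrm{Po}$ differ by

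$$0\le e^{-a_x}-(1-p_x)^n\le p_xa_xe^{-a_x}.$$

Since $\ln(1/y_x)\le\ln(1/\pi_x)\le1/a_x$, summing over $x$ gives $\mathbb EF_t=\bar F_t\pm O(1)$. In the same way, $\mathbb EN_s=\bar\mu_s\pm O(1)$. Thus $\mathbb E\,\Phi\ln2\ge\mathbb EG_{t^*}=R\ln2\pm O(1)$.

*The upper bound.* Under $\mathcal P_n$, the indicators $[x\in S]$ are pairwise negatively correlated, and $\Pr[x\in S]\le2\pi_x$. So the first sum in $N_s$ has variance at most $2\bar\mu_s$. By Cauchy–Schwarz, the second has variance at most

$$\sum_{b_x\le a_x}e^{-a_x}b_x^2\le\Big(\bar\mu_s\sum_xa_x^3e^{-a_x}\Big)^{1/2}\le\sqrt{n\bar\mu_s}.$$

As $\bar\mu_s\le n$, it follows that

$$\mathbb E|N_s-\bar\mu_s|=O\big((n\bar\mu_s)^{1/4}+1\big).\tag{5}$$

By Lemma 5(3),

$$\Phi\ln2-G_{t^*}\le\int_0^{t^*}(s-N_s)^+\frac{ds}s+\int_{t^*}^{2n}(N_s-s)^+\frac{ds}s .$$

The range $s\le1$ contributes $O(1)$ in expectation, because $(s-N_s)^+\le s$ and, for $s\ge t^*$, $\mathbb EN_s\le2\bar\mu_s\le2s$.

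Now let $s\ge1$. In the first integral, $(s-N_s)^+\le(s/\bar\mu_s)|N_s-\bar\mu_s|$ and $\bar\mu_s\ge s$. In the second, $(N_s-s)^+\le|N_s-\bar\mu_s|$ and $\bar\mu_s\le s$. By (5), both quantities have mean $O((ns)^{1/4})$. Finally, $\int_1^{2n}(ns)^{1/4}\,ds/s=O(\sqrt n)$.

*Tightness.* Let $\mathcal P=\mathcal Q$ be uniform on $n$ keys, and let $\varepsilon=1/e$. Then $\lambda=0$ in the definition of $R$, so $R=0$. Taking $\lambda=n$ in the definition of $\Phi$ gives $\Phi(S)\ln2\ge(n-|S|-n/e)^+$. The number $n-|S|$ of empty bins is asymptotically normal, with mean $n/e+O(1)$ and variance $\Theta(n)$ [23]. Hence $\mathbb E\,\Phi=\Omega(\sqrt n)$. ∎

**Comparison with $\mathsf{LB}$.** If $\mathcal P=\mathcal Q$ is uniform on $n$ keys and $\varepsilon=1/10$, then $\mathsf{LB}=0$ but $R=\Theta(n)$.

For the other direction, let $\varepsilon\le1/2$. Spread half the mass of $\mathcal P$ over very many keys with $q_x=2\varepsilon p_x$, and put the other half on a key that is never queried. Put the rest of $\mathcal Q$ outside the support of $\mathcal P$. The hypothesis of [2] holds and $\mathsf{LB}=n/2$. Yet $\mathsf{OPT}=0$, since the filter may accept the whole support of $\mathcal P$.

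## 6 Constant-Time Filter

We work on a word RAM with $n\le2^w$ and $\mathcal U\subseteq[2^w]$. As in [2], an oracle supplies $p_x$ and $q_x$. We charge constant time for an oracle call, for evaluating a fully random hash function, and for computing $y_x$ and comparing it with a hash value.

**Theorem 14.** *There is an algorithm that produces a $(\mathcal Q,\varepsilon)$-filter for every input set, answers queries in constant worst-case time, and has expected size $\big(1+O(\frac{\log w}w)\big)\mathbb E\,\Phi(S)+O(w)$.*

Theorem 4 follows by the lower bound in Theorem 2.

### 6.1 Construction

The index $K$ of Sec. 4 is too long to read in constant time. We therefore cut the universe into blocks and store an index of $O(w)$ bits for each block. The cuts are chosen while the YES set is being sampled.

Let $J=4w$. Call $S$ *tame* if $p_x\ge2^{-4w}$ for all $x\in S$, and $a_x\le J$ for all $x\notin S$. By a union bound, $S$ is tame except with probability $O(2^{-2w})$. If $S$ is not tame, we *fall back* to an exact dictionary with $O(nw)$ bits and constant query time [7].

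Suppose $S$ is tame. Draw $t$ from Lemma 8, and let $C=F_t-\mu_t$. For a set $Y$, let $\ell_x$ be the log-likelihood ratio of $W_t$ to $\nu_t$ at the bit $[x\in Y]$. Tameness and Lemma 5(2) give $\ell_x\le J$, and so $C\le2^wJ$. Under $W_t$ the variables $\ell_x$ are independent, and

$$\mathbb Ee^{-\ell_x}\le1,\qquad\mathbb E\ell_x\ge0,\qquad\sum_x\mathbb E\ell_x=C .$$

**Blocks.** Create $m=1+\lfloor C/w^2\rfloor$ *buckets*, each with $w^2$ *cells*. A hash function $g$ sends every key of $\mathcal U$ to a uniformly random cell. Within a bucket, order the keys by cell and then by name.

Given $Y$, scan each bucket in this order, and let $L$ be the sum of $\ell_x$ over the current block. End the block

- immediately after a key, if $L\ge4J$ (a *key cut*);
- at the end of a cell, if $L\ge J$ (a *cell cut*);
- at the end of the bucket.

After each cut, $L$ restarts at $0$. Every block ends with $L<5J$.

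**Sampling.** Suppose the first $j-1$ blocks of a bucket have been fixed, and let $V$ be its remaining keys. For $Y\subseteq V$, let $r(Y)=e^L$, where $L$ is the final value in the next block produced by the rule above.

The end of this block is a stopping time. Hence $r$ is the density, with respect to $\nu_t$ on $V$, of the distribution that follows $W_t$ until the cut and $\nu_t$ afterwards. Apply Lemma 9 to this density, with the candidates $\{x\in V:h(j,i,x)<y_x\}$, and call the resulting index $K_j$. The selected candidate determines the block and the answers on it. Its other coordinates are ignored.

Each step uses fresh hash values, and $W_t$ is a product distribution. By induction, the complete YES set has distribution $W_t$ for every $g$, and the blocks are those that the rule produces from this set.

If some index exceeds $e^{6J}$, or some cell contains $w$ or more key cuts, we fall back to the dictionary.

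**Operations.** We store $t$, $m$, the total length and a pointer to each bucket. A bucket has at most $w^2$ cell cuts and at most $w^3$ key cuts. It stores the following.

- Its cell cuts, in $O(\log w)$ bits each. They form a constant-depth B-tree whose nodes are packed into words and searched by parallel comparison [8].
- Its key cuts, as (cell, key) pairs in a constant-depth fusion tree [8], in $O(w)$ bits each.
- Its indices, concatenated in at most $\log K_j+1$ bits each, with an offset of $O(\log w)$ bits per index.

A query $x$ computes $g(x)$ and counts the cuts before $x$ with one search in each tree. This gives its block number $j$. It then reads $K_j$ and returns YES if $h(j,K_j,x)<y_x$. All steps take constant time.

### 6.2 Analysis

Fix a tame $S$ and a value of $t$. We use the function $\psi(L)=L+e^{-L}-1$, which is nonnegative and at least $J-1$ for $L\ge J$.

**Lemma 15.** *The expected number of blocks is at most $m+C/(J-1)$. The expected sum of $\log K_j$ over all blocks is at most $C\log e$ plus the expected number of blocks.*

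*Proof.* The final values $L$ of the blocks sum to $\sum_x\ell_x$, which has mean $C$. Given the earlier blocks, each block satisfies $\mathbb Ee^{-L}\le1$ by optional stopping. Hence $\mathbb E\sum\psi(L)\le C$. Every block except the last in its bucket has $L\ge J$, which proves the first claim.

Given the earlier blocks, Lemma 9 gives $\mathbb E\ln K_j\le\mathbb EL+\ln2$. Summing over the blocks proves the second claim. ∎

**Lemma 16.** *The expected number of key cuts is $O(C/w^2)$. The probability that some cell contains $w$ or more key cuts is $O(2^{-2w})$.*

*Proof.* Fix a cell. For $x\in\mathcal U$, let $\xi_x=\ell_x$ if $g$ sends $x$ to this cell, and let $\xi_x=0$ otherwise. Over the choice of $g$ and $Y$, these variables are independent. They satisfy $\xi_x\le J$ and $\mathbb Ee^{-\xi_x}\le1$, and their means are nonnegative with sum $\gamma=C/(mw^2)\le1$.

Sum them in order of name, starting from any position. Stop when the sum $L$ first reaches $J$, or when the keys run out. Then $\mathbb E\psi(L)\le\mathbb EL\le\gamma$, so the sum reaches $J$ with probability at most $\beta=\gamma/(J-1)$. At that moment it is below $2J$. By restarting, the probability that a partial sum reaches $(2k-1)J$ is at most $\beta^k$.

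The current block enters the cell with $L<J$. So $k$ key cuts in the cell require a partial sum of at least $(4k-1)J$, which has probability at most $\beta^{2k}$.

The expected number of key cuts is therefore at most $mw^2\cdot2\beta^2\le2C/(J-1)^2$. The probability in the lemma is at most $(w^2+2^wJ)(J-1)^{-2w}=O(2^{-2w})$. ∎

**Lemma 17.** *The probability that some index exceeds $e^{6J}$ is $O(2^{-2w})$.*

*Proof.* Since $r<e^{5J}$, Lemma 9 and Markov's inequality give probability at most $2e^{-J}$ for each block. At most $2^w$ blocks are nonempty, and an empty block has index $1$. ∎

*Proof of Theorem 14.* The sampled YES set contains $S$, and its false positive rate is at most $\varepsilon$ by Lemmas 5(1) and 8. Falling back only removes false positives, so the filter is correct for every $S$.

The fallback contributes $O(nw2^{-2w})=O(1)$ bits to the expected size. By Lemmas 15 and 16, the rest has expected size at most

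$$
C\log e+O(\log w)\Big(m+\frac Cw\Big)+O(w)\Big(m+\frac C{w^2}\Big)=\Big(1+O\Big(\frac{\log w}w\Big)\Big)C\log e+O(w).
$$

By Lemma 8, the mean of $C\log e$ over the choice of $t$ is at most $\Phi(S)+2$. ∎

The search for an index can stop once $\Gamma_ie^{-5J}$ exceeds the current minimum. Construction therefore takes $2^{O(w)}$ arithmetic operations in expectation, which is polynomial in $n$ when $w=O(\log n)$.

### 6.3 Insertions

To support insertions, we follow the class-by-class fingerprinting of [2] but store frequently queried keys exactly. Set $t=n$, and let

$$\kappa_x=\max\Big\{0,\ \log\frac{\min\{1,b_x\}}{a_x}\Big\}.$$

Call $x$ *popular* if $b_x>1$. A *class* consists of the keys with the same popularity and the same value $j=\lceil\kappa_x\rceil$. We assume that the oracle also supplies the $\mathcal P$-mass of each class and the rank of each popular key within its class.

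**Theorem 18.** *Let $|\mathcal U|\le\mathrm{poly}(n)$ and $w=\Theta(\log n)$. For all $\mathcal P,\mathcal Q,\varepsilon$, there is a $(\mathcal Q,\varepsilon)$-filter with $(1+o(1))\mathsf{OPT}+O(n)$ bits that performs insertions and queries in constant worst-case time. It may fail with probability $1/\mathrm{poly}(n)$ over the input set and its own randomness.*

*Proof.* We use two structures of Arbitman, Naor and Segev [1], each for at most $N$ keys from a universe of size $u$. The first is a dictionary with $(1+o(1))\log\binom uN$ bits. The second is a filter with false positive probability $\delta$ and $(1+o(1))N\log(1/\delta)+O(N+\log u)$ bits. Both have constant worst-case operations except with probability $1/\mathrm{poly}(N)$, for any fixed polynomial.

Fix a constant $c$. Keys with $p_x<n^{-c-1}/|\mathcal U|$ are answered NO, and inserting one is a failure. This happens with probability at most $n^{-c}$. The other keys lie in $O(\log n)$ classes, all with $j=O(\log n)$. Give each class the capacity $N=\lceil n^{2/3}+\sum a_x\rceil$, where the sum is over the class. By Hoeffding's inequality, no class overflows except with probability $e^{-\Omega(n^{1/3})}$.

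An unpopular class uses a filter with $\delta=2^{-j}$, or always answers YES if $j=0$. Each of its keys adds at most $q_x2^{-j}\le\varepsilon p_x$ to the false positive rate. The total rate is thus at most $\varepsilon$.

In a popular class every key has $a_x\ge2^{-j}$, so the class has at most $2^jN$ keys. We store ranks exactly, in a dictionary over $[2^jN]$, or in a bit vector if $j\le1$.

Every class takes $(1+o(1))Nj+O(N)$ bits, for a total of $(1+o(1))\sum_xa_x\kappa_x+O(n)$. If $\kappa_x>0$, then $\log(1/y_x)\ge\kappa_x-1$, $\pi_x\ge a_x-a_x^2$ and $a_x\kappa_x\le1$. Hence $\pi_x\log(1/y_x)\ge a_x\kappa_x-2a_x$ for every $x$. Taking $t=n$ in (4) gives $\sum_xa_x\kappa_x\le R+O(n)$. Finally, $R\le\mathsf{OPT}+O(\log n)$ by Theorems 2 and 13. ∎
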